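\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{I\times\R^d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Blowup profiles below $H^1$ by a stopping time]
{A short proof of the existence of blowup profiles for the $L^2$-critical focusing NLS below the energy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Visan and Zhang that a finite time blowup solution of the focusing mass-critical NLS with
data in $H^s(\R^d)$, $s$ close to $1$, has an $H^1$ profile whose mass is at least that of the ground state. We stop the solution when
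its $L^2$ modulus of continuity first reaches $|h|^s$ and mollify it at the scale where this happens. The argument works in every
dimension, for the larger range $\max\{\frac23,\frac d{d+2}\}<s<1$, and it places the profile at or below the parabolic scale.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite time singularities of the Cauchy problem
\begin{equation}\label{equation}
\begin{cases}
iu_t+\Delta u=-|u|^{\frac4d}u,\\
u(0)=u_0\in H^s(\R^d),
\end{cases}
\end{equation}
for a complex-valued function $u$ in dimension $d\ge1$. Put $p:=2+\frac4d$. The flow preserves $\|u(t)\|_2$ and, for data in $H^1_x$,
the \emph{energy}
$$
E(u):=\tfrac12\|\nabla u\|_2^2-\tfrac1p\|u\|_p^p .
$$
The dilation $f\mapsto\rho^{d/2}f(\rho\,\cdot)$ preserves the first quantity and multiplies the second by $\rho^2$. We say that $u$
\emph{blows up at time $T^*<\infty$} if it exists on $[0,T^*)$ and $\|u(t)\|_{H^s_x}\to\infty$ as $t\nearrow T^*$.

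For $H^1_x$ data, the mass needed for blowup is set by the ground state $Q$, the positive radial $H^1_x$ solution of
$\Delta Q-Q+Q^{p-1}=0$. The reason is the sharp Gagliardo--Nirenberg inequality of M.~Weinstein, \cite{weinstein}:
\begin{equation}\label{gn}
\|f\|_p^p\le\frac p2\Bigl(\frac{\|f\|_2}{\|Q\|_2}\Bigr)^{\frac4d}\|\nabla f\|_2^2\qquad\text{for all } f\in H^1(\R^d).
\end{equation}
Near the blowup time the conserved energy is negligible compared with $\|\nabla u\|_2^2$, and this forces the mass of $Q$ to
concentrate; see \cite{merle-tsutsumi,hk:revisited}.

Below $H^1_x$ the energy may be infinite. J.~Colliander, S.~Raynor, C.~Sulem, and J.~D.~Wright, \cite{crsw}, replaced it by the modified
energy of the $I$-method, \cite{ckstt}, and obtained concentration for radial data in $H^s(\R^2)$, $s>\frac{1+\sqrt{11}}5$.
T.~Hmidi and S.~Keraani, \cite{hk}, treated non-radial data, and N.~Tzirakis, \cite{tzirakis}, treated $d=1$ with $s>\frac{10}{11}$.
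An approach through smoothing of the Duhamel term is due to S.~Keraani and A.~Vargas, \cite{kv}. For $d\ge3$, M.~Visan and X.~Zhang,
\cite{vz}, found an $H^1_x$ profile of mass at least that of $Q$, at scales $\rho_n\lesssim(T^*-t_n)^{s/2}$, provided $s>s_0(d)$, where
$$
s_0(3)=\tfrac{1+\sqrt{13}}5\qquad\text{and}\qquad s_0(d)=\tfrac{8-d+\sqrt{9d^2+64d+64}}{2(d+10)}\quad\text{for } d\ge4.
$$
Their proof uses Littlewood--Paley theory, the Coifman--Meyer theorem, three fractional chain rules, the endpoint Strichartz estimate,
a local theory adapted to the operator $I$, and a compactness lemma from \cite{hk:revisited} that rests on a profile decomposition.

Much has since been learned about $L^2_x$ data. Scattering below the mass of $Q$ was proved for radial data in $d\ge3$ by R.~Killip,
M.~Visan, and X.~Zhang, \cite{kvz}, who deduced mass concentration from it, and in general by B.~Dodson, \cite{dodson}. Solutions with the
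mass of $Q$ are studied in \cite{dodson:seq,dodson:class}. These theorems are far deeper than the one in \cite{vz}, and the profile
decomposition through which scattering gives concentration supplies profiles only in $L^2_x$.

Our aim is to prove the results of \cite{vz} with none of the tools above. Let
\begin{equation}\label{sstar}
\beta:=\min\{1,\tfrac4d\}\qquad\text{and}\qquad s_*(d):=\tfrac2{2+\beta}=\max\{\tfrac23,\tfrac d{d+2}\}.
\end{equation}

\begin{theorem}\label{blowup}
Let $d\ge1$ and $s_*(d)<s<1$. Suppose that the solution $u$ to \eqref{equation} blows up at time $T^*<\infty$. Then one can find
$V\in H^1_x$ with $\|V\|_2\ge\|Q\|_2$, times $t_n\nearrow T^*$, points $x_n\in\R^d$, and scales
$$
0<\rho_n\lesssim(T^*-t_n)^{\frac12}
$$
for which
$$
\rho_n^{\frac d2}u(t_n,\rho_n\cdot+x_n)\rightharpoonup V\quad\text{weakly in } H^\sigma_x \text{ for every } 0\le\sigma<s.
$$
\end{theorem}

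Concentration of mass follows in any window wider than the parabolic one.

\begin{theorem}\label{concentration}
In the setting of Theorem~\ref{blowup}, let $\alpha(t)>0$ obey $(T^*-t)^{1/2}/\alpha(t)\to0$ as $t\nearrow T^*$. Then, for suitable
centers $x(t)$,
$$
\limsup_{t\nearrow T^*}\int_{|x-x(t)|\le\alpha(t)}|u(t,x)|^2\,dx\ge\|Q\|_2^2 .
$$
\end{theorem}

At minimal mass the profile is the ground state and the convergence is strong.

\begin{theorem}\label{gs blowup}
In the setting of Theorem~\ref{blowup}, suppose also that $\|u_0\|_2=\|Q\|_2$. Then $t_n$, $x_n$, $\rho_n\lesssim(T^*-t_n)^{1/2}$, and a
phase $\theta\in\R$ can be chosen so that
$$
e^{i\theta}\rho_n^{\frac d2}u(t_n,\rho_n\cdot+x_n)\to Q\quad\text{strongly in } H^\sigma_x\text{ for every } 0\le\sigma<s.
$$
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{vz}. Indeed, $(T^*-t)^{1/2}\lesssim(T^*-t)^{s/2}$, and $s_*(d)<s_0(d)$. The latter is
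clear for $d=3$. For $d\ge4$, $s_0(d)$ is the positive root of $(d+10)s^2+(d-8)s-2d$, which is negative at $s=\frac d{d+2}$. The
convergence in \cite[Theorem 1.3]{vz} holds below an exponent $\tilde s$ for which
$$
s-\tilde s=\frac{(1-s)\,[\,d\beta s^2-(2d+8s)(1-s)\,]}{4d+16s-(d\beta+8)s^2}>0\qquad\text{when } s_0(d)<s<1 .
$$
The restriction $s<1$ is also in force in the proof in \cite{vz}, and it loses nothing. If $u$ blows up in $H^1_x$, then
$\|u(t)\|_p\to\infty$ by conservation of energy, so by Sobolev embedding our theorems apply with every $s\in(s_*(d),1)$.

Here is the idea. Fix a small $\eps>0$ and stop at the first time $T$ when
$$
\sup_{0<|h|\le\eps}|h|^{-s}\|u(T,\cdot-h)-u(T)\|_2=1 .
$$
Let $v$ be $u(T)$ mollified at a scale $r$ comparable to a nearly maximizing $|h|$. Before time $T$ the supremum is below $1$. This
bounds both the number of Strichartz intervals and the change of the mollified energy on each of them, and gives $E(v)\le o(r^{2s-2})$
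as $\eps\to0$. At time $T$ the supremum equals $1$, and this gives $\|\nabla v\|_2^2\gtrsim r^{2s-2}$. So $v$ has the property on which
the $H^1_x$ theory is based. No fractional derivative of the nonlinearity is ever taken.

Several ingredients are borrowed. Almost conservation of the energy of a smoothed solution comes from \cite{ckstt}, and its use for
blowup from \cite{crsw,hk,vz}. The cancellation of the linear term in a mollification commutator goes back to P.~Constantin, W.~E, and
E.~Titi, \cite{cet}. For the present nonlinearity it appears, in the form \eqref{taylor average} below, in recent work of Z.~Ma, C.~Miao,
Y.~Song, and J.~Zheng on log-log blowup, \cite{mmsz}. They sum over all dyadic scales to build an $I$-operator, which requires a second
cancellation between scales; the stopping time lets us work at one scale. Looking at the first time a modulus of continuity is attained
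is in the spirit of A.~Kiselev, F.~Nazarov, and A.~Volberg, \cite{knv}. Lemma~\ref{compact} is a form of the lemma in
\cite{hk:revisited}; we prove it by averaging over translates of a cutoff, a device used by E.~Lieb, \cite{lieb}.

Section~2 contains the notation and the lemmas that do not involve the flow. Section~3 treats finite differences of the solution.
The stopping time argument occupies Section~4, and the three theorems are deduced in Sections~5, 6, and~7.

\section{Preliminaries}

From now on $s_*(d)<s<1$. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $d$, $s$, $\|u_0\|_2$, $T^*$, and a Sobolev
index $\sigma$ if one is present. The norm of $L^q(\R^d)$ is $\|\cdot\|_q$, and $p'=p/(p-1)$. By \eqref{sstar},
\begin{equation}\label{range}
ps\ge(2+\beta)s>2 .
\end{equation}
In particular $s>\frac2p=\frac d2-\frac dp$, so $H^s_x\subset L^p_x$.

Let $F(z):=|z|^{\frac4d}z$. Its real differential $F'$ is homogeneous of degree $\frac4d$ and smooth away from $0$. Treating
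$|w|\le|z|/2$ and $|w|>|z|/2$ separately, we get $|F'(z+w)-F'(z)|\lesssim|w|^\beta(|z|+|w|)^{\frac4d-\beta}$. Integration along a segment
then gives
\begin{align}
|F(z)-F(w)|&\lesssim|z-w|\,(|z|+|w|)^{\frac4d},\label{lip}\\
|F(z+w)-F(z)-F'(z)w|&\lesssim|w|^{1+\beta}(|z|+|w|)^{\frac4d-\beta}.\label{taylor}
\end{align}

Besides \eqref{gn}, we quote two classical inequalities. The first is the diagonal Strichartz estimate, \cite{strichartz,cazenave}: if
$I=[a,b]$ and $z(t)=e^{i(t-a)\Delta}f+i\int_a^te^{i(t-\tau)\Delta}g(\tau)\,d\tau$, then
\begin{equation}\label{strichartz}
\sup_{t\in I}\|z(t)\|_2+\|z\|_{L^p(\ir)}\lesssim\|f\|_2+\|g\|_{L^{p'}(\ir)} .
\end{equation}
The second is the Gagliardo--Nirenberg inequality with two derivatives, \cite{nirenberg}:
\begin{equation}\label{gn2}
\|F(f)\|_p=\|f\|_{p(p-1)}^{p-1}\lesssim\|f\|_2^{\frac4d}\|\nabla^2f\|_p .
\end{equation}
(The interpolation parameter here is $\frac1{p-1}\in(0,1)$, so no exceptional case occurs.)

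We measure regularity by the differences $\delta_hf:=f(\cdot-h)-f$. Plancherel's theorem gives
\begin{equation}\label{gagliardo}
\|f\|_{\dot H^\sigma_x}^2=c_{d,\sigma}\int_{\R^d}\frac{\|\delta_hf\|_2^2}{|h|^{d+2\sigma}}\,dh,\qquad0<\sigma<1 .
\end{equation}
For $0<\eps\le1$ define the seminorm
$$
[f]_\eps:=\sup_{0<|h|\le\eps}|h|^{-s}\|\delta_hf\|_2 .
$$
Again by Plancherel, $[f]_\eps\lesssim\|f\|_{H^s_x}$ uniformly in $\eps$, and $[f]_\eps\le\eps^{1-s}\|\nabla f\|_2$. As $H^1_x$ is dense
in $H^s_x$, it follows that
\begin{equation}\label{vanish}
[f]_\eps\to0\ \text{ as }\eps\to0,\ \text{ uniformly on compact subsets of } H^s_x .
\end{equation}

Fix a smooth $\phi\ge0$ supported in the unit ball with $\int\phi=1$. Put $\phi_r:=r^{-d}\phi(\cdot/r)$ and $J_rf:=\phi_r*f$. We have
$J_rf-f=\int\phi_r(h)\delta_hf\,dh$ and $\nabla^kJ_rf=\int\nabla^k\phi_r(h)\delta_hf\,dh$ for $k=1,2$. Hence, if $X$ is $L^2(\R^d)$ or
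$L^p(\ir)$, Minkowski's inequality shows that $J_r$ is a contraction on $X$ and that
\begin{equation}\label{mollify}
\|J_rf-f\|_X\le\sup_{|h|\le r}\|\delta_hf\|_X,\qquad\|\nabla^kJ_rf\|_X\lesssim r^{-k}\sup_{|h|\le r}\|\delta_hf\|_X .
\end{equation}

\begin{lemma}[Potential energy bound]\label{potential}
If $f\in L^2_x$ and $[f]_\eps\le1$, then
$$
\|f\|_p^p\lesssim1+\eps^{2s-2}\|f\|_2^{\frac4d}.
$$
\end{lemma}

\begin{proof}
For $r\le\eps$, \eqref{mollify} gives $\|J_rf-f\|_2\le r^s$ and $\|\nabla J_rf\|_2\lesssim r^{s-1}$. Therefore, by \eqref{gn},
$$
\|J_\eps f\|_p^p\lesssim\eps^{2s-2}\|f\|_2^{\frac4d}\qquad\text{and}\qquad\|J_{r/2}f-J_rf\|_p^p\lesssim r^{ps-2}.
$$
Since $ps>2$, summing over $r=2^{-j}\eps$, $j\ge0$, yields $\|f-J_\eps f\|_p\lesssim1$.
\end{proof}

The last preliminary produces the profile.

\begin{lemma}[Concentration-compactness]\label{compact}
Let $\psi_n$ be bounded in $H^1_x$, with $\|\nabla\psi_n\|_2=1$ and $\limsup E(\psi_n)\le0$. Then there are $y_n\in\R^d$ such that,
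along a subsequence, $\psi_n(\cdot+y_n)\rightharpoonup V$ weakly in $H^1_x$ and $\|V\|_2\ge\|Q\|_2$.
\end{lemma}

\begin{proof}
For $R>1$ let $m_n(R):=\sup_y\int_{B(y,R)}|\psi_n|^2$, and let $\chi(x):=\min\{1,(R-|x|)_+\}$. With $\gamma_R:=(1-\frac1R)^d$,
$$
\textstyle\int\chi^p\ge\gamma_R|B(0,R)|,\qquad\int\chi^2\le|B(0,R)|,\qquad\int|\nabla\chi|^2=(1-\gamma_R)|B(0,R)| .
$$
Apply \eqref{gn} to $\chi(\cdot-y)\psi_n$, bound its mass by $m_n(R)$, and integrate in $y$. The cross term in the gradient drops out
because $\int\chi\nabla\chi=0$, and we obtain
$$
\gamma_R\|\psi_n\|_p^p\le\frac p2\Bigl(\frac{m_n(R)}{\|Q\|_2^2}\Bigr)^{\frac2d}\bigl(1+(1-\gamma_R)\|\psi_n\|_2^2\bigr).
$$
By hypothesis $\liminf\|\psi_n\|_p^p\ge\frac p2$, and $\gamma_R\to1$ as $R\to\infty$. So for each $k\ge1$ there are $R_k$ and points
$y_n^k$ with
\begin{equation}\label{balls}
\int_{B(y_n^k,R_k)}|\psi_n|^2\,dx\ge(1-2^{-k})\|Q\|_2^2\qquad\text{for all large } n .
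\end{equation}

Pass to a diagonal subsequence along which $|y_n^j-y_n^k|$ has a limit in $[0,\infty]$ for all $j,k$. Call $j$ and $k$ equivalent when
this limit is finite. Inequivalent indices give balls in \eqref{balls} that are eventually disjoint, each with mass at least
$\frac12\|Q\|_2^2$. Thus there are finitely many classes, and one of them is infinite. Take $j$ in that class, set $y_n:=y_n^j$, and
extract a weak $H^1_x$ limit $V$ of $\psi_n(\cdot+y_n)$. For each $k$ in the class, the balls $B(y_n^k-y_n,R_k)$ lie in a bounded set.
Rellich's theorem and \eqref{balls} give $\|V\|_2^2\ge(1-2^{-k})\|Q\|_2^2$, and $k$ can be taken arbitrarily large.
\end{proof}

\section{Local $H^s_x$ theory}

By \cite{cw,cazenave}, each $u_0\in H^s_x$ generates a maximal solution $u\in C([0,T^*);H^s_x)$, which obeys $\|u(t)\|_2=\|u_0\|_2$ and
\begin{equation}\label{duhamel}
u(t)=e^{i(t-a)\Delta}u(a)+i\int_a^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau\qquad\text{for } a,t\in[0,T^*).
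\end{equation}
If $T^*<\infty$, then $\|u(t)\|_{H^s_x}\to\infty$ as $t\nearrow T^*$. This is all we take from the Cauchy theory. Note that
$u\in C([0,T^*);L^p_x)$. For the rest of the paper we fix such a solution with $T^*<\infty$.

The following standard estimate compares $u$ with its translates.

\begin{lemma}[Finite differences]\label{differences}
There is $\eta=\eta(d)\in(0,1)$ with the following property. If $I=[a,b]\subset[0,T^*)$ and $\|u\|_{L^p(\ir)}\le\eta$, then for all
$h\in\R^d$,
$$
\sup_{t\in I}\|\delta_hu(t)\|_2+\|\delta_hu\|_{L^p(\ir)}\lesssim\|\delta_hu(a)\|_2 .
$$
\end{lemma}

\begin{proof}
By \eqref{lip} and H\"older, $\|\delta_hF(u)\|_{L^{p'}(\ir)}\lesssim\eta^{4/d}\|\delta_hu\|_{L^p(\ir)}$, which is finite. Apply
$\delta_h$ to \eqref{duhamel}, use \eqref{strichartz}, and absorb this term into the left-hand side.
\end{proof}

\begin{corollary}[Blowup criterion]\label{criterion}
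We have $\int_0^{T^*}\|u(t)\|_p^p\,dt=\infty$.
\end{corollary}

\begin{proof}
Otherwise $\|u\|_{L^p([a,T^*)\times\R^d)}\le\eta$ for some $a<T^*$. Lemma~\ref{differences} and \eqref{gagliardo} then keep $u(t)$
bounded in $H^s_x$ up to time $T^*$, a contradiction.
\end{proof}

\section{Modified energy increment}

In this section we show that, along a sequence of times, $u$ is close to an $H^1_x$ function whose energy is at most a small fraction
of its kinetic energy.

\begin{proposition}\label{main}
There are times $t_n\nearrow T^*$ and functions $v_n\in H^1_x$, with $\|v_n\|_2\le\|u_0\|_2$, such that
\begin{gather}
\|\nabla v_n\|_2\to\infty,\qquad\limsup_{n\to\infty}\frac{E(v_n)}{\|\nabla v_n\|_2^2}\le0,\label{small energy}\\
\|u(t_n)-v_n\|_{H^\sigma_x}\to0\quad\text{for every } 0\le\sigma<s.\label{small error}
\end{gather}
\end{proposition}

Our modified energy is $E(J_ru)$. We first estimate its change across one Strichartz interval, and then add these changes up to the
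stopping time.

\begin{lemma}[Local increment]\label{increment}
If $I=[a,b]\subset[0,T^*)$ and $\|u\|_{L^p(\ir)}\le\eta$, then for every $r>0$,
$$
|E(J_ru(b))-E(J_ru(a))|\lesssim r^{-2}\sup_{|h|\le r}\|\delta_hu(a)\|_2^{2+\beta}.
$$
\end{lemma}

\begin{proof}
Write
$$
v:=J_ru,\qquad G:=\Delta v+F(v),\qquad K:=J_rF(u)-F(v),
$$
so that $v_t=i(G+K)$. Since $J_r$ maps $L^2_x$ and $L^{p'}_x$ boundedly into every $H^k_x$, we have $v\in C^1(I;H^1_x)$, and
$$
\frac d{dt}E(v)=-\operatorname{Re}\int_{\R^d}\overline G\,v_t\,dx=\operatorname{Im}\int_{\R^d}\overline G\,K\,dx .
$$
In the rest of the proof, $L^p$ and $L^{p'}$ norms are taken over $\ir$. Let $D:=\sup_{|h|\le r}\|\delta_hu\|_{L^p}$. By \eqref{gn2},
conservation of mass, and \eqref{mollify},
$$
\|G\|_{L^p}\lesssim\|\nabla^2v\|_{L^p}\lesssim r^{-2}D .
$$

To bound $K$, set $w_h:=u(\cdot-h)-v$. Then $\int\phi_r(h)w_h\,dh=0$, and so
\begin{equation}\label{taylor average}
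K=\int\phi_r(h)\bigl[F(v+w_h)-F(v)-F'(v)w_h\bigr]\,dh .
\end{equation}
For $|h|\le r$, \eqref{mollify} gives $\|w_h\|_{L^p}\le\|\delta_hu\|_{L^p}+\|u-v\|_{L^p}\le2D$. Also $\|v\|_{L^p}\le\eta$ and
$\|w_h\|_{L^p}\le2\eta$. Hence \eqref{taylor} and H\"older, with $\frac1{p'}=\frac{1+\beta}p+\frac{4/d-\beta}p$, yield
$$
\|K\|_{L^{p'}}\lesssim D^{1+\beta}.
$$
The increment is therefore $O(r^{-2}D^{2+\beta})$, and Lemma~\ref{differences} bounds $D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By \eqref{vanish}, $[u_0]_\eps<1$ for all small $\eps$. The function $t\mapsto[u(t)]_\eps$ is continuous, and as long as it is at most
$1$, Lemma~\ref{potential} gives
\begin{equation}\label{count}
\|u(t)\|_p^p\lesssim\eps^{2s-2}.
\end{equation}
By Corollary~\ref{criterion}, this cannot persist on all of $[0,T^*)$. So there is a first time $T=T_\eps<T^*$ with $[u(T)]_\eps=1$.
Applying \eqref{vanish} to the compact sets $u([0,T'])$, $T'<T^*$, we see that $T_\eps\to T^*$ as $\eps\to0$.

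Choose $h$ with $0<|h|\le\eps$ and $\|\delta_hu(T)\|_2\ge\frac34|h|^s$. Define
$$
r:=4^{-1/s}|h|\le\eps,\qquad v:=J_ru(T),\qquad w:=u(T)-v .
$$
Then $\|v\|_2\le\|u_0\|_2$ and $\|\delta_hu(T)\|_2\ge3r^s$, while $\|w\|_2\le r^s$ by \eqref{mollify}.

\emph{The kinetic energy is large.} We have
$$
|h|\,\|\nabla v\|_2\ge\|\delta_hv\|_2\ge\|\delta_hu(T)\|_2-2\|w\|_2\ge r^s,
$$
and therefore
\begin{equation}\label{kinetic}
\|\nabla v\|_2\gtrsim r^{s-1}\ge\eps^{s-1}.
\end{equation}

\emph{The energy is small.} By \eqref{count}, $[0,T]$ splits into $O(\eps^{2s-2})$ intervals $I$ with $\|u\|_{L^p(\ir)}\le\eta$. Since
$[u(t)]_\eps\le1$ on $[0,T]$, Lemma~\ref{increment} bounds the change of $E(J_ru)$ across each of them by $O(r^{(2+\beta)s-2})$. At time
zero, \eqref{mollify} gives
$$
E(J_ru_0)\le\tfrac12\|\nabla J_ru_0\|_2^2\lesssim r^{2s-2}[u_0]_\eps^2 .
$$
Adding these bounds, and then using \eqref{kinetic} and $r\le\eps$, we find
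$$
E(v)\le Cr^{2s-2}\bigl([u_0]_\eps^2+\eps^{2s-2}r^{\beta s}\bigr)
\le C'\|\nabla v\|_2^2\bigl([u_0]_\eps^2+\eps^{(2+\beta)s-2}\bigr).
$$
The last factor tends to zero with $\eps$, by \eqref{vanish} and \eqref{range}.

\emph{The remainder is small.} For $|y|\le r$ we have $\|\delta_yw\|_2\le2\|\delta_yu(T)\|_2\le2|y|^s$, and for every $y$ we have
$\|\delta_yw\|_2\le2\|w\|_2\le2r^s$. Thus \eqref{gagliardo} gives $\|w\|_{H^\sigma_x}\lesssim r^{s-\sigma}\le\eps^{s-\sigma}$ for
$0\le\sigma<s$.

It remains to let $\eps\to0$ along a sequence for which $T_\eps$ increases.
\end{proof}

\section{Proof of Theorem~\ref{blowup}}

Take $t_n$ and $v_n$ from Proposition~\ref{main}, and set
$$
\rho_n:=\|\nabla v_n\|_2^{-1}\to0,\qquad\psi_n:=\rho_n^{\frac d2}v_n(\rho_n\cdot).
$$
Then $\|\psi_n\|_2\le\|u_0\|_2$ and $\|\nabla\psi_n\|_2=1$, and $\limsup E(\psi_n)\le0$ by \eqref{small energy}. After passing to a
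subsequence, Lemma~\ref{compact} gives $\psi_n(\cdot+y_n)\rightharpoonup V$ in $H^1_x$ with $\|V\|_2\ge\|Q\|_2$. Let $x_n:=\rho_ny_n$.
The dilation multiplies the $\dot H^\sigma_x$ norm by $\rho_n^\sigma$, so \eqref{small error} implies
\begin{equation}\label{transfer}
\rho_n^{\frac d2}u(t_n,\rho_n\cdot+x_n)-\psi_n(\cdot+y_n)\to0\quad\text{in } H^\sigma_x\text{ for every } 0\le\sigma<s .
\end{equation}
This proves the asserted weak convergence.

We still have to bound $\rho_n$. By \eqref{gn}, $\|e^{it\Delta}v_n\|_p^p\lesssim\rho_n^{-2}$ for all $t$. For $t_n\le T<T^*$ let
$A_n(T):=\|u\|_{L^p([t_n,T]\times\R^d)}$. Take $a=t_n$ in \eqref{duhamel}, write $u(t_n)=v_n+(u(t_n)-v_n)$, and apply
\eqref{strichartz} to all terms except the free evolution of $v_n$. This gives
$$
A_n(T)\le C\Bigl(\frac{T^*-t_n}{\rho_n^2}\Bigr)^{\frac1p}+C\|u(t_n)-v_n\|_2+CA_n(T)^{1+\frac4d},
$$
with $C$ independent of $n$ and $T$. Define $\kappa>0$ by $C\kappa^{4/d}=\frac12$. The function $A_n$ is continuous, vanishes at $t_n$,
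and is unbounded by Corollary~\ref{criterion}, so we may choose $T$ with $A_n(T)=\kappa$. Then
$$
\frac\kappa2\le C\Bigl(\frac{T^*-t_n}{\rho_n^2}\Bigr)^{\frac1p}+o(1)\qquad\text{as } n\to\infty .
$$
Discarding finitely many terms, we conclude that $\rho_n\lesssim(T^*-t_n)^{1/2}$. \qed

\section{Proof of Theorem~\ref{concentration}}

With the sequences of Theorem~\ref{blowup}, put $x(t_n):=x_n$ and $x(t):=0$ at all other times. Since $\rho_n/\alpha(t_n)\to0$, a change
of variables and weak lower semicontinuity give, for each $R>0$,
$$
\liminf_{n\to\infty}\int_{|x-x_n|\le\alpha(t_n)}|u(t_n,x)|^2\,dx
\ge\liminf_{n\to\infty}\int_{|x|\le R}\rho_n^d|u(t_n,\rho_nx+x_n)|^2\,dx\ge\int_{|x|\le R}|V|^2\,dx .
$$
Now let $R\to\infty$ and use $\|V\|_2\ge\|Q\|_2$. \qed

\section{Proof of Theorem~\ref{gs blowup}}

We keep the notation of Section~5. Here $\|\psi_n\|_2\le\|Q\|_2\le\|V\|_2$, so $\psi_n(\cdot+y_n)\to V$ strongly in $L^2_x$ and
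$\|V\|_2=\|Q\|_2$. By \eqref{gn}, the convergence also holds in $L^p_x$. Using $\limsup E(\psi_n)\le0$, then \eqref{gn}, and then
$\|\nabla V\|_2\le1$, we obtain
$$
\tfrac p2\le\|V\|_p^p\le\tfrac p2\|\nabla V\|_2^2\le\tfrac p2 .
$$
Hence $\|\nabla V\|_2=1$, the convergence is strong in $H^1_x$, and $V$ gives equality in \eqref{gn}.

The nonzero functions giving equality in \eqref{gn} are exactly $cQ(\mu(\cdot-y))$ with $c\in\C\setminus\{0\}$, $\mu>0$, and
$y\in\R^d$; see \cite{weinstein,kwong}. As $\|V\|_2=\|Q\|_2$, we have $V=e^{-i\theta}\mu^{d/2}Q(\mu(\cdot-y))$ for some $\theta$, $\mu$,
and $y$. The theorem follows from \eqref{transfer} once $(\rho_n,x_n)$ is replaced by $(\rho_n/\mu,\,x_n+\rho_ny)$. \qed

\end{document}
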